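# Does AdaGrad Need a Projection? Nonsmooth Convex Optimization under Heavy-Tailed Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

AdaGrad was designed for nonsmooth convex problems, but its guarantee for them requires bounded iterates. Analyses enforce this by a projection, which implementations omit. We prove that the projection is unnecessary for convex objectives that have a bounded set of minimizers and satisfy a growth condition covering both Lipschitz and smooth functions. For any learning rate, and with noise that has only a finite $p$-th moment for some $p\in(1,2]$, the objective values of unmodified AdaGrad stay below a polylogarithmic level with high probability. The averaged iterate then converges in expectation at the optimal rate $O(T^{-(p-1)/p})$, with no logarithmic loss and no knowledge of $p$. The results also hold for full-matrix AdaGrad and one-sided Shampoo. For coordinate-wise AdaGrad, they extend to every piecewise linear convex objective with a minimizer. The proof uses a recently introduced proxy stepsize as the metric of a family of Moreau envelopes.

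## 1 Introduction

AdaGrad (McMahan & Streeter, 2010; Duchi et al., 2011) gives each coordinate its own stepsize. Its classical error bound for convex problems contains the factor $\max_{t\le T}\|x_t-x_\star\|_\infty^2/\sqrt T$. A projection onto a bounded set controls this factor. Without one, the update rule only shows that the distance is $O(\sqrt{T\ln T})$, which makes the bound vacuous. The algorithm in common use is therefore not the one covered by the classical theorem.

Two special cases are understood. With a scalar stepsize, the Euclidean distance to a minimizer is a usable potential. With a smooth objective and exact gradients, the stepsizes stabilize and the iterates converge (Traoré & Pauwels, 2021). The latter authors name noise and nonsmoothness as the next cases to treat. More recently, Kovalev (2026) notes that the guarantees for AdaGrad and one-sided Shampoo still require bounded iterates.

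The difficulty is that both natural potentials fail. A distance in the metric of the preconditioner can increase whenever one coordinate's stepsize shrinks faster than another's. The objective value has no descent lemma when the objective is nonsmooth. Heavy-tailed noise adds a third obstacle, since a large sample changes the stepsize that multiplies it and thereby biases the step.

Liu (2026a) overcame the third obstacle in smooth non-convex optimization, using a predictable proxy stepsize with a free offset. That analysis needs smoothness, measures gradient norms, and gives a vanishing rate only for $p>4/3$. It leaves the following question untouched:

> *Does AdaGrad, run without a projection, attain the optimal rate on convex problems that are nonsmooth or noisy?*

### 1.1 Our Contributions

We answer positively for every objective that satisfies a mild growth condition and has a bounded set of minimizers, and for two further classes.

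- In Theorem 3.1, we prove that the suboptimality of the first $T$ iterates is at most $\mathrm{polylog}(T/\delta)$ with probability $1-\delta$. This holds for every $p\in(1,2]$, without clipping.
- In Theorem 4.1, we prove the rate $O(T^{-(p-1)/p})$. The leading term has the form of the classical bounded-domain bound, and removing the projection costs an additive $\mathrm{polylog}(T)/T$. To our knowledge, this is the first rate for unprojected coordinate-wise AdaGrad on general nonsmooth convex objectives with a bounded set of minimizers, even with exact subgradients. Proposition 4.3 shows that it is optimal in $T$.
- In Proposition 2.4, we show that the results for coordinate-wise AdaGrad also cover piecewise linear objectives and rank-deficient models, whose minimizers can form an unbounded set.

Section 5 describes what the results do not cover.

### 1.2 Related Work

**Bounded domains.** Bounds under a projection or a bounded-iterate assumption are known for diagonal, full-matrix and structured preconditioners (Duchi et al., 2011; Gupta et al., 2017; Xie et al., 2025). Liu (2026b) showed that projected AdaGrad attains the optimal rate under heavy-tailed noise without knowing $p$.

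**Unbounded domains.** Liu et al. (2023) and Attia & Koren (2023) treat the scalar stepsize on smooth stochastic convex problems. The former also give a coordinate-wise rate with exact gradients. Besançon & Le (2026) study iterate convergence under generalized smoothness. Ou & Wang (2026) study smooth stochastic convex objectives. They rule out a universal last-iterate rate and prove lower bounds on the average error in the absence of a uniform stability radius.

**Modified algorithms.** Dual averaging avoids the bounded-domain requirement, whereas the update studied here can have superlinear regret against adversarial losses (Orabona & Pál, 2018). Kovalev (2026) develops projection-free alternatives to one-sided Shampoo. We leave the update unchanged.

## 2 Preliminary

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\|u\|_A^2=u^\top Au$, and $q=p/(p-1)\ge2$. The natural filtration is $\mathcal F_t=\sigma(g_1,\dots,g_t)$, and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Constants in $O(\cdot)$ do not depend on $T$ or $\delta$.

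**Objective.** We minimize a convex function $f:\mathbb R^d\to\mathbb R$ with minimum value $f_\star$ and a nonempty set of minimizers $X_\star$. Let $\phi=f-f_\star$ and $\Delta=\phi(x_1)$. For $A\succ0$ and $\ell\ge f_\star$, let $\Pi^A_\ell$ be the projection onto $\{f\le\ell\}$ in the norm $\|\cdot\|_A$. Projections appear only in the analysis.

> **Algorithm 1** (AdaGrad).
> **Input:** $x_1\in\mathbb R^d$, $\gamma>0$, $\lambda>0$. Set $V_0=0$ and $H_0=\lambda I$.
> **For** $t=1,2,\dots$:
> $$V_t=V_{t-1}+Q(g_t),\qquad H_t=\lambda I+V_t^{1/2},\qquad x_{t+1}=x_t-\gamma H_t^{-1}g_t.$$

Each choice of $Q$ comes with a linear space $\mathcal H$ of symmetric matrices and a norm $\lvert u\rvert=\|Q(u)\|_{\rm op}^{1/2}$, as in Xie et al. (2025).

| Variant | $Q(u)$ | $\mathcal H$ | $\lvert u\rvert$ |
|---|---|---|---|
| Coordinate-wise | $\mathrm{diag}(u_1^2,\dots,u_d^2)$ | diagonal matrices | $\lVert u\rVert_\infty$ |
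| Full-matrix | $uu^\top$ | symmetric matrices | $\lVert u\rVert$ |
| Scalar | $\lVert u\rVert^2I/d$ | multiples of $I$ | $\lVert u\rVert/\sqrt d$ |
| One-sided Shampoo ($u=\mathrm{vec}\,U$, $U$ with $k$ columns) | $I_k\otimes UU^\top/k$ | matrices $I_k\otimes S$ | $\lVert U\rVert_{\rm op}/\sqrt k$ |

In each case, $\mathcal H$ contains $I$ and all $Q(u)$, and it is closed under applying a function to the eigenvalues. Moreover, for $A\in\mathcal H$,
$$u^\top Au=\mathrm{tr}(AQ(u)).\tag{1}$$
Hence $\|u\|^2=\mathrm{tr}\,Q(u)\le d\lvert u\rvert^2$, and $u^\top Au\le\lvert u\rvert^2\,\mathrm{tr}A$ if also $A\succeq0$. Every step has length at most $J:=\gamma\sqrt d$ (Lemma A.3).

**Assumptions.**

**Assumption 2.1** (Growth). There are $G>0$ and $\alpha\in[0,1)$ such that $\|\zeta\|\le G(1+\phi(x))^\alpha$ for all $x$ and $\zeta\in\partial f(x)$.

Lipschitz objectives have $\alpha=0$. Smooth objectives have $\alpha=1/2$, and so do sums of a smooth and a Lipschitz convex function.

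**Assumption 2.2** (Heavy-tailed oracle). We have $\nabla_t:=\mathbb E_{t-1}[g_t]\in\partial f(x_t)$. For some $p\in(1,2]$ and $\sigma\ge0$, the noise $\xi_t=g_t-\nabla_t$ satisfies $\mathbb E_{t-1}\|\xi_t\|^p\le\sigma^p$.

**Assumption 2.3** (Level sets). There are $D\ge0$ and $B>0$ such that, for every positive definite $A\in\mathcal H$, every $x$ and every $\ell\in[f_\star,f(x)]$,
$$\lvert x-\Pi^A_\ell(x)\rvert\le D+B\phi(x).$$

This assumption concerns $f$ alone and says nothing about the iterates. Appendix C verifies it in the following cases.

**Proposition 2.4.** Assumption 2.3 holds in each of these settings.

(a) $X_\star$ is bounded, for any variant. For any $\eta>0$, one can take $D$ to be the $\lvert\cdot\rvert$-diameter of $\{\phi\le\eta\}$ and $B=D/\eta$.

(b) $f$ is a maximum of finitely many affine functions, for the coordinate-wise variant. One can take $D=0$.

(c) $X_\star$ is the sum of a compact set and a linear subspace, for the coordinate-wise variant.

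Case (b) includes the empirical hinge loss, whether or not the data are separable. Case (c) includes least squares and Huber regression with any design matrix.

## 3 AdaGrad Is Stable without Projection

Our first result bounds the whole trajectory. Its explicit form and proof are in Appendix A.

**Theorem 3.1.** Under Assumptions 2.1–2.3, for any $\gamma,\lambda>0$, $T\ge1$ and $\delta\in(0,1)$, Algorithm 1 satisfies, with probability at least $1-\delta$,
$$\max_{t\le T}\ f(x_t)-f_\star=O\Big(\ln^{\frac{q+1}{1-\alpha}}\frac{2T}{\delta}\Big).$$

By Assumption 2.3, the same bound holds for the distance from $x_t$ to $X_\star$. The dependence on $1/\delta$ is polylogarithmic even though the noise may have infinite variance. The dependence on $1/\lambda$ is also polylogarithmic, which matters because $\lambda$ is tiny in practice.

**Technique in the analysis.** Liu (2026a), extending Ward et al. (2019), compares the stepsize with a predictable proxy that contains a free offset $c$. Hölder's inequality bounds the resulting bias by $\sigma a_t^{1/q}$, where the numbers $a_t$ have a logarithmic sum. We take both the offset and the Hölder step from that work.

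Since we have no descent lemma, we use the proxy as a *metric*. With $W_{t-1}=(c^2I+V_{t-1})^{1/2}$, our potential is essentially
$$\min_y\Big\{\phi(y)+\frac1{2s}\|x_t-y\|^2_{W_{t-1}}\Big\}.$$
The offset keeps this envelope close to $\phi$ for small $s$, however small $\lambda$ is. Moreau envelopes are established potentials for nonsmooth problems (Davis & Drusvyatskiy, 2019), including with adaptive metrics (Alacaoglu et al., 2021).

In each round we decrease $s$ by $\gamma$, in the spirit of last-iterate analyses (Zamani & Glineur, 2023). We then multiply $s$ by the growth factor of the metric, so that the uneven change of the preconditioner costs nothing. This factor is correlated with $g_t$, and the Hölder step bounds the bias that it creates.

The bias now enters with weight $\gamma/s$, and a factor that counts down with $s$ absorbs it. Biases are therefore not simply added over $T$ rounds, and no threshold on $p$ appears. Finally, the time at which $s$ becomes small is random. We handle this by integrating over the initial value of $s$, using the method of mixtures (Robbins, 1970).

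## 4 AdaGrad Attains the Optimal Rate

### 4.1 Upper and Lower Bounds

**Theorem 4.1.** Under Assumptions 2.1–2.3, for any $\gamma,\lambda>0$ and $T\ge1$, Algorithm 1 satisfies
$$\mathbb E\Big[\frac1T\sum_{t=1}^Tf(x_t)-f_\star\Big]\le\Big(\frac{2D^2}{\gamma}+4\gamma\Big)\frac{\mathcal T}{T}+\frac{P_T}{T},$$
where
$$\mathcal T=\min\Big\{\mathbb E\big[\mathrm{tr}\,V_T^{1/2}\big],\ \sqrt d\,\big(2G\sqrt T+\sigma T^{1/p}\big)\Big\},\qquad P_T=O\Big(\ln^{\frac{3q(q+1)}{1-\alpha}}(2T)\Big).$$

By convexity, the bound applies to the averaged iterate $\bar x_T$. For the coordinate-wise variant, $\mathrm{tr}\,V_T^{1/2}=\sum_i(\sum_tg_{t,i}^2)^{1/2}$ is the data-dependent quantity of Duchi et al. (2011). The diameter of a level set takes the place of the diameter of the domain. The algorithm uses none of $p,\sigma,G,\alpha,D,B,T$.

*Remark 4.2.* The sum $\sum_{t\le T}\phi(x_t)$ is nondecreasing in $T$. Markov's inequality and the Borel–Cantelli lemma along $T=2^k$ therefore give $\phi(\bar x_T)=O(T^{-1/q}\ln^2T)$ almost surely.

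The classical heavy-tailed lower bound (Nemirovski & Yudin, 1983) persists under our assumptions with fixed constants. Appendix B gives the short argument.

**Proposition 4.3.** Let $G,D,\sigma>0$ and suppose $\sigma(2T)^{-1/q}\le G/2$. For every algorithm that makes $T$ oracle calls, there is a one-dimensional instance satisfying Assumptions 2.1–2.3, with $\alpha=0$ and $B=8/G$, on which its output $\hat x$ has $\mathbb E\,\phi(\hat x)\ge\sigma D(2T)^{-1/q}/8$.

### 4.2 Theoretical Analysis

Inserting Theorem 3.1 into the classical bound would lose logarithmic factors. We avoid the loss by charging each round with a large distance to its own large suboptimality.

*Proof of Theorem 4.1.* By Assumption 2.1, $(1+\phi)^{1-\alpha}$ is $G$-Lipschitz. Steps have length at most $J$, so for all $t\le T$,
$$\phi(x_t)\le\bar L:=\big((1+\Delta)^{1-\alpha}+GJT\big)^{1/(1-\alpha)}.$$
Let $L$ be the level supplied by Theorem A.1 for $\delta=1/(2T\bar L)$, and let $G_L=G(1+L)^\alpha$. Define $\nu=\min\{t:\phi(x_t)>L\}$ and $n=\min\{T,\nu-1\}$. The rounds after $n$ contribute at most $\delta T\bar L\le1$ to $\mathbb E\sum_{t\le T}\phi(x_t)$. It remains to bound $U:=\mathbb E\sum_{t\le n}\phi(x_t)<\infty$.

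Put $u_t=x_t-\Pi^{H_{t-1}}_{f_\star}(x_t)$ and $h_t=\mathrm{tr}(H_t-H_{t-1})$. The square root is operator monotone, so $H_t\succeq H_{t-1}$. The definition of $u_{t+1}$ and (1) give
$$\|u_{t+1}\|_{H_t}^2\le\|u_t-\gamma H_t^{-1}g_t\|_{H_t}^2\le\|u_t\|^2_{H_{t-1}}+\lvert u_t\rvert^2h_t-2\gamma\langle g_t,u_t\rangle+\gamma^2\|g_t\|^2_{H_t^{-1}}.$$
Both $u_t$ and the event $\{t\le n\}$ are $\mathcal F_{t-1}$-measurable, and $\langle\nabla_t,u_t\rangle\ge\phi(x_t)$. Summing and using Lemma 4.4(i), we obtain
$$2\gamma U\le\lambda\|u_1\|^2+\mathbb E\sum_{t\le n}\big(\lvert u_t\rvert^2+2\gamma^2\big)h_t.\tag{2}$$

Let $\eta=\min\{1,\gamma/B\}$. We split the rounds $t\le n$ into two predictable sets.

*Rounds with $\phi(x_t)\le\eta$.* Here $\lvert u_t\rvert\le D+\gamma$ and $\|\nabla_t\|\le2G$. By Lemma 4.4(iii) and $\sum_{t\le T}h_t=\mathrm{tr}\,V_T^{1/2}$, these rounds contribute at most $(2D^2+4\gamma^2)\mathcal T$ to (2).

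*Rounds with $\phi(x_t)>\eta$.* Here $\lvert u_t\rvert\le D+BL$ and $\|\nabla_t\|\le G_L$. The expected number of such rounds is at most $U/\eta$. By Lemma 4.4(iii), they contribute at most $\gamma EU^{1/p}$, where
$$E=\frac{\sqrt d\,(G_L+\sigma)\big((D+BL)^2+2\gamma^2\big)}{\gamma\,\eta^{1/p}}.$$

Since $EU^{1/p}\le U+E^q$, inequality (2) yields
$$U\le\frac{\lambda\|u_1\|^2}{\gamma}+\Big(\frac{2D^2}\gamma+4\gamma\Big)\mathcal T+E^q.$$
Take $P_T=1+\lambda\|u_1\|^2/\gamma+E^q$. Its order follows from $E=O((1+L)^3)$ and $\ln(1/\delta)=O(\ln(2T))$. ∎

The proof used the next lemma. Part (iii) applies the comparison of $\ell_2$ and $\ell_p$ norms from Liu (2026a; 2026b) to a random set of rounds.

**Lemma 4.4.** Let $\mathcal S\subseteq\{1,\dots,T\}$.

(i) For every $k$, $\sum_{t\le k}\|g_t\|^2_{H_t^{-1}}\le2\sum_{t\le k}h_t$.

(ii) $\sum_{t\in\mathcal S}h_t\le\big(d\sum_{t\in\mathcal S}\|g_t\|^2\big)^{1/2}$.

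(iii) Suppose $\{t\in\mathcal S\}\in\mathcal F_{t-1}$ for all $t$, and $\|\nabla_t\|\le G'$ for $t\in\mathcal S$. Then
$$\mathbb E\sum_{t\in\mathcal S}h_t\le\sqrt d\,\min\big\{G'\sqrt T+\sigma T^{1/p},\ (G'+\sigma)(\mathbb E\,\#\mathcal S)^{1/p}\big\}.$$

*Proof.* For $V\succ0$ and $Q\succeq0$,
$$\mathrm{tr}(V+Q)^{1/2}-\mathrm{tr}\,V^{1/2}=\frac12\int_0^1\mathrm{tr}\big((V+zQ)^{-1/2}Q\big)\,dz.\tag{3}$$
The map $V\mapsto V^{-1/2}$ reverses the semidefinite order. So (3) is at least $\frac12\mathrm{tr}((V+Q)^{-1/2}Q)$, and it is nonincreasing in $V$. By continuity, the left side is nonincreasing on all $V\succeq0$.

For (i), use (1), the bound $H_t^{-1}\preceq(\lambda^2I+V_t)^{-1/2}$, and (3) with $V=\lambda^2I+V_{t-1}$. The sum is at most $2\,\mathrm{tr}(\lambda^2I+V_k)^{1/2}-2d\lambda\le2\,\mathrm{tr}\,V_k^{1/2}$.

For (ii), replace $V_{t-1}$ in $h_t$ by the smaller matrix $\sum_{j\in\mathcal S,\,j<t}Q(g_j)$. This can only increase $h_t$. Then telescope and use $\mathrm{tr}\,V^{1/2}\le\sqrt{d\,\mathrm{tr}V}$.

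For (iii), the triangle inequality and $\|\cdot\|_2\le\|\cdot\|_p$ give
$$\Big(\sum_{t\in\mathcal S}\|g_t\|^2\Big)^{1/2}\le G'\sqrt{\#\mathcal S}+\Big(\sum_{t\in\mathcal S}\|\xi_t\|^p\Big)^{1/p}.$$
By Jensen's inequality and predictability, the last term has expectation at most $\sigma(\mathbb E\,\#\mathcal S)^{1/p}$. Conclude using either $\#\mathcal S\le T$, or $\sqrt{\#\mathcal S}\le(\#\mathcal S)^{1/p}$ and Jensen's inequality again. ∎

## 5 Conclusion, Limitations, and Future Work

**Conclusion.** Under Assumption 2.1, a bounded set of minimizers is enough for AdaGrad to dispense with the projection. The unmodified algorithm then attains the optimal rate in $T$ for every tail index $p\in(1,2]$, with or without smoothness.

**Limitations.** We make no claim for objectives that violate Assumption 2.3. The remainder $P_T$ has a large exponent and depends on $B$, which can be very large for piecewise linear objectives, so the leading term may dominate only for large $T$. The rate concerns averages in expectation, and we do not prove convergence of the iterates themselves.

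**Future Work.** It would be useful to find the true size of $P_T$ and to allow noise that grows with the distance to $X_\star$. Another direction is to extend the envelope argument to methods with momentum.

## Appendix A. Stability of AdaGrad

### A.1 Full Theorem and Its Proof

**Theorem A.1** (Full statement of Theorem 3.1). Suppose Assumptions 2.1–2.3 hold, and fix $T\ge1$ and $\delta\in(0,1)$. For $L>0$, define
$$G_L=G(1+L)^\alpha,\qquad c=\max\{G_L,\lambda\},\qquad\Theta=G_L+\sigma+c\sqrt d,$$
$$N=10d\ln\frac{3(T+1)(1+\Theta/\lambda)}{\delta},\qquad\rho=1+\sqrt d\,\sigma BN.$$
If
$$L\ge\Delta+N\big[\sqrt d\,\sigma(D+B\Delta)+4\Theta J(8\rho)^q\big],\tag{4}$$
then $\mathbb P\big(\max_{t\le T+1}\phi(x_t)>L\big)\le\delta$. Condition (4) holds for some $L=O\big(\ln^{\frac{q+1}{1-\alpha}}(2T/\delta)\big)$.

*Proof.* The right side of (4) is at most a constant times $(1+L)^\alpha\big(\ln(2T/\delta)+\ln(1+L)\big)^{q+1}$. As $\alpha<1$, a sufficiently large constant multiple of $\ln^{\frac{q+1}{1-\alpha}}(2T/\delta)$ satisfies (4).

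*Step 1: notation.* Fix $L$ satisfying (4), and let
$$C=\frac{L-\Delta}{N},\qquad R=\sqrt d\,(D+BL),\qquad\iota=\frac{4\Theta J}{C}.$$
Since $\sigma R=\sqrt d\,\sigma(D+B\Delta)+(\rho-1)C$, condition (4) implies
$$\iota(8\rho)^q\le1,\qquad\iota\le\tfrac1{64},\qquad\sigma R+\Theta J\le\rho C.\tag{5}$$
Define the proxy metric and the quantities that measure its growth:
$$W_t=(c^2I+V_t)^{1/2},\qquad\Lambda_t=\ln\det(I+V_t/\lambda^2),\qquad K_t=e^{(\Lambda_t-\Lambda_{t-1})/2},$$
$$\theta_t=\min\{1,\Lambda_t-\Lambda_{t-1}\},\qquad a_t=\mathbb E_{t-1}[\theta_t].$$
Finally, define a Lipschitz version of $\phi$ and its envelope:
$$\psi(x)=\inf_z\{\phi(z)+G_L\|x-z\|\},\qquad M(x;A)=\min_y\big\{\psi(y)+\tfrac12\|x-y\|_A^2\big\}.$$

*Step 2: a family of supermartingales.* Let $\nu=\min\{t:\phi(x_t)>L\}$ and $n=\min\{T,\nu-1\}$, so that $\{t\le n\}\in\mathcal F_{t-1}$. Let $\tau_t=\gamma\sum_{j=1}^te^{-\Lambda_{j-1}/2}\le\gamma t$. For $r>\tau_t$, put
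$$s_t(r)=e^{\Lambda_t/2}(r-\tau_t),\qquad\Psi_t(r)=(r-\tau_t)\exp\Big(\frac{M(x_{t+1};W_t/s_t(r))}{C}-\sum_{j\le t}a_j\Big).$$
Set $\Psi_t(r)=0$ for $r\le\tau_t$.

The event $\{r>\tau_t\}$ belongs to $\mathcal F_{t-1}$. On it, $s:=s_{t-1}(r)$ exceeds $\gamma$, and
$$s_t(r)=K_t(s-\gamma),\qquad\frac{r-\tau_t}{r-\tau_{t-1}}=1-\frac\gamma s\le e^{-\gamma/s}.$$
Lemma A.2 therefore gives $\mathbb E_{t-1}\Psi_t(r)\le\Psi_{t-1}(r)$ on $\{t\le n\}$. Let $\Psi_t=\int_0^{\gamma(T+1)}\Psi_t(r)\,dr$. By Tonelli's theorem, optional stopping and $M\le\phi$,
$$\mathbb E\Psi_n\le\Psi_0\le\tfrac12\gamma^2(T+1)^2e^{\Delta/C}.$$

*Step 3: three likely events.* Since $\theta_t\in[0,1]$, we have $\mathbb E_{t-1}e^{-\theta_t}\le1-a_t/2\le e^{-a_t/2}$. Hence $\mathbb E\exp\big(\sum_{t\le n}(a_t/2-\theta_t)\big)\le1$. Also $\sum_{t\le n}\theta_t\le\Lambda_n$ and $\mathbb E\sum_{t\le n}\|g_t\|\le\Theta T$. By Markov's inequality, with probability at least $1-\delta$ all of the following hold:
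$$\Psi_n\le\frac{3\Psi_0}\delta,\qquad\sum_{t\le n}a_t\le2\Lambda_n+2\ln\frac3\delta,\qquad\sum_{t\le n}\|g_t\|\le\frac{3\Theta T}\delta.\tag{6}$$
The last inequality gives $\Lambda_n\le2d\ln\big(1+\sum_{t\le n}\|g_t\|/\lambda\big)\le N/5$.

*Step 4: no crossing occurs.* Suppose that (6) holds and $\nu\le T+1$. Then $\phi(x_{n+1})>L$. Consider $r\in(\tau_n,\tau_n+\gamma e^{-\Lambda_n/2}]$, an interval contained in $(0,\gamma(T+1)]$. For such $r$ we have $s_n(r)\le\gamma$, so Lemma A.4(ii) gives
$$M(x_{n+1};W_n/s_n(r))>L-\gamma G_L/2\ge L-C.$$
Integrating over this interval,
$$\Psi_n>\tfrac12\gamma^2\exp\Big(\frac LC-1-\Lambda_n-\sum_{t\le n}a_t\Big).$$
Comparing with (6) yields
$$N=\frac{L-\Delta}C<3\Lambda_n+1+2\ln(T+1)+3\ln\frac3\delta\le\frac{3N}5+\frac{2N}5,$$
a contradiction. ∎

### A.2 Helpful Lemmas

We keep the notation of Step 1. The first lemma replaces the descent lemma.

**Lemma A.2.** Suppose $\phi(x_t)\le L$, and let $s>\gamma$ be $\mathcal F_{t-1}$-measurable. Define
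$$X=\frac1C\Big[M\Big(x_{t+1};\frac{W_t}{K_t(s-\gamma)}\Big)-M\Big(x_t;\frac{W_{t-1}}s\Big)\Big].$$
Then $\mathbb E_{t-1}e^X\le\exp(\gamma/s+a_t)$.

*Proof.* Drop the index from $g_t,\xi_t,K_t,\theta_t,a_t$, and write $\epsilon=\gamma/s$.

*A deterministic bound.* Lemma A.3 gives $W_t/K\preceq W_{t-1}$ and $\|x_{t+1}-x_t\|\le J$. By Lemma A.4(i),
$$X\le\frac{G_LJ+\gamma G_L/2}{C}\le\iota.$$
This proves the claim if $\epsilon\ge\iota$. From now on assume $\epsilon<\iota$, so that $\gamma/(s-\gamma)\le2\epsilon$.

*A bound that uses convexity.* Let $y$ attain the minimum in $M(x_t;W_{t-1}/s)$. Put $u=x_t-y$ and $m=\|u\|^2_{W_{t-1}}/s$. These are $\mathcal F_{t-1}$-measurable, and Lemma A.4(iii) gives
$$m\le\langle\nabla_t,u\rangle,\qquad m\le sc,\qquad\|u\|\le R.\tag{7}$$
Let $v=H_t^{-1}g$ and $w=(W_t-H_t)v$. Then $W_tv=g+w$, and $\|w\|\le c\sqrt{d\theta}$ by Lemma A.3. Therefore
$$\|x_{t+1}-y\|^2_{W_t}=\|u-\gamma v\|^2_{W_t}\le Ksm-2\gamma\langle g+w,u\rangle+\gamma J(\|g\|+c\sqrt d).$$
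Using $y$ as a candidate in the new envelope, and $K\ge1$, we obtain
$$CX\le\frac\gamma{s-\gamma}\Big[\frac m2-\frac{\langle\nabla_t+w,u\rangle}K+Z\Big],\qquad Z:=-\frac{\langle\xi,u\rangle}K+\frac J2\big(\|g\|+c\sqrt d\big).$$

Since $W_{t-1}\succeq cI$, we have $\|u\|^2\le sm/c$. Hence
$$\|w\|\|u\|\le\sqrt{m\cdot scd\theta}\le m/4+scd\theta.$$
Also $1-1/K\le\theta$. With (7), this gives
$$\frac m2-\frac{\langle\nabla_t+w,u\rangle}K\le m\Big(1-\frac1K\Big)+scd\theta\le2scd\theta.$$
Because $4\gamma cd\le4\Theta J=\iota C$, we conclude that
$$X\le\min\{1,Y\}+\iota\theta,\qquad Y:=\frac{\gamma Z}{(s-\gamma)C}.\tag{8}$$

*Bias and moment.* Unbiasedness and Hölder's inequality give
$$\mathbb E_{t-1}\Big[-\frac{\langle\xi,u\rangle}K\Big]=\mathbb E_{t-1}\Big[\Big(1-\frac1K\Big)\langle\xi,u\rangle\Big]\le R\sigma\big(\mathbb E_{t-1}\theta^q\big)^{1/q}\le R\sigma a^{1/q}.$$
The conditional $L^p$ norm of $\|g\|+c\sqrt d$ is at most $\Theta$. By (5),
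$$\mathbb E_{t-1}Y\le2\epsilon\rho a^{1/q}+\epsilon/4,\qquad\mathbb E_{t-1}\lvert Y\rvert^p\le(2\epsilon\rho)^p.$$
Separating the cases $a^{1/q}\le1/(8\rho)$ and $a^{1/q}>1/(8\rho)$ shows that $2\rho a^{1/q}\le\frac14+\frac14(8\rho)^qa$. Since $\epsilon(8\rho)^q\le1$ and $q(p-1)=p$, it follows that
$$\mathbb E_{t-1}Y\le\frac\epsilon2+\frac a4,\qquad\mathbb E_{t-1}\lvert Y\rvert^p\le\epsilon\,4^{-p}\big[\epsilon(8\rho)^q\big]^{p-1}\le\frac\epsilon4.$$

*Conclusion.* Every real $z$ satisfies $e^{\min\{1,z\}}\le1+z+\lvert z\rvert^p$. For $\lvert z\rvert\le1$ this follows from $e^z\le1+z+z^2$. For $z>1$ the right side exceeds $3$, and for $z<-1$ it is at least $1$.

Using also $e^{\iota\theta}-1\le2\iota\theta$, inequality (8) gives $e^X\le1+Y+\lvert Y\rvert^p+6\iota\theta$. Thus
$$\mathbb E_{t-1}e^X\le1+\tfrac34\epsilon+\big(\tfrac14+6\iota\big)a\le e^{\epsilon+a}.\qquad∎$$

The next lemma compares the proxy with the true preconditioner.

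**Lemma A.3.** We have $\|H_t^{-1}g_t\|^2\le d\theta_t$, $\ W_t\preceq K_tW_{t-1}$, and $\|W_t-H_t\|_{\rm op}\le c$.

*Proof.* Let $S_t=\lambda^2I+V_t$, and let $\mu_1,\dots,\mu_d\ge1$ be the eigenvalues of $S_{t-1}^{-1}S_t$. Then $\sum_i\ln\mu_i=\Lambda_t-\Lambda_{t-1}$. By (1) and $H_t^{-2}\preceq S_t^{-1}$,
$$\|H_t^{-1}g_t\|^2\le\mathrm{tr}\big(S_t^{-1}(S_t-S_{t-1})\big)=\sum_i\Big(1-\frac1{\mu_i}\Big)\le\min\{d,\Lambda_t-\Lambda_{t-1}\}\le d\theta_t.$$

Each $\mu_i$ is at most $K_t^2$, so $S_t\preceq K_t^2S_{t-1}$. As $c\ge\lambda$, this gives $W_t^2\preceq K_t^2W_{t-1}^2$, and we take square roots.

The eigenvalues of $W_t-H_t$ have the form $\sqrt{c^2+z}-\sqrt z-\lambda$ with $z\ge0$. They lie in $[-\lambda,c]$. ∎

The last lemma collects the properties of the envelope.

**Lemma A.4.** Let $W\in\mathcal H$ with $W\succeq cI$, and let $s>0$.

(i) $M(x;A)$ is at most $\phi(x)$, is $G_L$-Lipschitz in $x$, and is nondecreasing in $A$. For $0<s'<s$,
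$$M(x;W/s')\le M(x;W/s)+(s-s')G_L/2.$$

(ii) If $\phi(x)>L$, then $M(x;W/s)>L-sG_L/2$.

(iii) Suppose $\phi(x)\le L$ and $\zeta\in\partial f(x)$. Let $y$ attain the minimum in $M(x;W/s)$, and put $u=x-y$ and $m=\|u\|_W^2/s$. Then $m\le\langle\zeta,u\rangle$, $m\le sc$, and $\|u\|\le R$.

*Proof.* The function $\psi$ is convex and $G_L$-Lipschitz, with $0\le\psi\le\phi$.

If $\phi(x)\le L$ and $\zeta\in\partial f(x)$, then $\|\zeta\|\le G_L$. So the affine minorant $\phi(x)+\langle\zeta,\cdot-x\rangle$ of $\phi$ is also a minorant of $\psi$. Hence $\psi(x)=\phi(x)$ and $\zeta\in\partial\psi(x)$.

If $\phi(x)>L$, the open segment from a minimizer to $x$ contains a point where $\psi=\phi=L$. Convexity then gives $\psi(x)>L$. Consequently, $\psi$ and $\phi$ have the same sublevel sets at all levels up to $L$.

Fenchel duality gives
$$M(x;W/s)=\max_{\|z\|\le G_L}\Big\{\langle z,x\rangle-\psi^*(z)-\frac s2\|z\|^2_{W^{-1}}\Big\},$$
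and $\|z\|^2_{W^{-1}}\le G_L^2/c\le G_L$ on this ball. This proves the last claim of (i) and the bound $M(x;W/s)\ge\psi(x)-sG_L/2$, which implies (ii). The other claims of (i) follow from the definition of $M$.

For (iii), optimality gives $z:=Wu/s\in\partial\psi(y)$. Monotonicity of $\partial\psi$ yields $m=\langle z,u\rangle\le\langle\zeta,u\rangle$. Also $m=s\|z\|^2_{W^{-1}}\le sc$.

Finally, $\psi(y)\le\psi(x)\le L$, and no point of $\{\psi\le\psi(y)\}$ is closer to $x$ than $y$ in the norm $\|\cdot\|_W$. Thus $y=\Pi^W_{f(y)}(x)$. Assumption 2.3 gives $\|u\|\le\sqrt d\,\lvert u\rvert\le R$. ∎

## Appendix B. Lower Bound

*Proof of Proposition 4.3.* Let $\varepsilon=\frac\sigma2(2T)^{-1/q}\le G/4$, and define
$$f_\pm(x)=\pm\varepsilon x+\frac G2\big(\lvert x\rvert-D/2\big)_+.$$
Both functions are $G$-Lipschitz. Their suboptimalities satisfy $\phi_\pm(x)\ge\frac G4(\lvert x\rvert-D/2)_+$, which gives Assumption 2.3 with $B=8/G$. They also satisfy $\phi_++\phi_-\ge\varepsilon D$.

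The oracle returns a fixed subgradient of the second term plus $\pm2T\varepsilon b_t$, where the $b_t$ are independent Bernoulli variables with mean $1/(2T)$. It is unbiased, and its noise has $L^p$ norm at most $\varepsilon(2T)^{1/q}+\varepsilon\le\sigma$.

With probability at least $1/2$, all of $b_1,\dots,b_T$ vanish, and then the two instances produce the same output. So the two expected errors sum to at least $\varepsilon D/2$, and one of them is at least $\varepsilon D/4$. ∎

## Appendix C. Objectives Satisfying Assumption 2.3

### C.1 Proof of Proposition 2.4

(a) A finite convex function with a nonempty bounded sublevel set has all its sublevel sets bounded, so $D<\infty$. By convexity, $\{\phi\le\phi(x)\}$ lies in the dilation of $\{\phi\le\eta\}$ about a minimizer by the factor $\max\{1,\phi(x)/\eta\}$. Its diameter is therefore at most $D+D\phi(x)/\eta$. It contains both $x$ and $\Pi^A_\ell(x)$.

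(b) Write $f(x)=\max_j(Fx-b)_j$ for a matrix $F$. Then $\{f\le\ell\}=\{z:Fz\le b+\ell\mathbf 1\}$, and $x$ violates each constraint by at most $\phi(x)$. Apply Lemma C.1.

(c) Let $P$ be the orthogonal projector whose kernel is the given subspace. A finite convex function that is constant on a line is constant on every parallel line, so $f(x)=f(Px)$.

Let $y=\Pi^A_\ell(x)$. The argument of (a), applied on the range of $P$, gives $\|Px-Py\|\le D'+B'\phi(x)$ for constants $D',B'$. The set $\{z:Pz=Py\}$ contains $y$ and lies in $\{f\le\ell\}$, so $y$ is also the projection of $x$ onto it. Apply Lemma C.1 to the matrix with row blocks $P$ and $-P$. ∎

### C.2 Helpful Lemma

The following is a version for inequalities of the bound on diagonally scaled projections due to Stewart (1989). We include a proof.

**Lemma C.1.** For every matrix $F$ with $d$ columns, there is $\chi<\infty$ with the following property. For every $b$ with $\{z:Fz\le b\}\ne\emptyset$, every diagonal $A\succ0$ and every $x$, the $\|\cdot\|_A$-projection $y$ of $x$ onto this set satisfies $\|y-x\|\le\chi\|(Fx-b)_+\|_\infty$.

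*Proof.* An *elementary vector* of a subspace is a nonzero vector with inclusion-minimal support. We use two facts from Rockafellar (1969). There are finitely many elementary vectors up to scaling. Every nonzero vector in the subspace is a sum of elementary vectors, each of whose nonzero entries has the same sign as the corresponding entry of the sum.

Assume $w:=y-x\ne0$. Decompose $(w,Fw)=\sum_i(w^i,Fw^i)$ in this way within the subspace $\{(z,Fz):z\in\mathbb R^d\}$. By finiteness, there is $\chi_0$ depending only on $F$ such that $\|w^i\|\le\chi_0\lvert(Fw^i)_j\rvert$ whenever $(Fw^i)_j\ne0$.

Let $r=b-Fx$, so that $Fw\le r$, and let $\mathcal I=\{j:(Fw)_j=r_j<0\}$. We claim that each $i$ has $(Fw^i)_j\ne0$ for some $j\in\mathcal I$. Otherwise, $w-\varepsilon w^i$ is feasible for small $\varepsilon>0$:

- rows in $\mathcal I$ are unchanged;
- slack rows remain slack;
- any other row has $(Fw)_j=r_j\ge0$, and hence $(Fw^i)_j\ge0$.

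Since $A$ is diagonal and the signs of $w^i\ne0$ agree with those of $w$, this vector has smaller $A$-norm than $w$. That contradicts the definition of $y$.

Using the agreement of signs once more,
$$\|w\|\le\sum_i\|w^i\|\le\chi_0\sum_{j\in\mathcal I}\sum_i\lvert(Fw^i)_j\rvert=\chi_0\sum_{j\in\mathcal I}\lvert r_j\rvert.$$
Take $\chi$ to be $\chi_0$ times the number of rows of $F$. ∎
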